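\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks[2]
\title{Existence, uniqueness and multiplicity of convex central\\
configurations in the planar $(1+N)$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider strictly convex planar central configurations formed by a dominant mass and $N$ satellites. For $N=4$, Xiao proved that each order on the convex hull is realized exactly once when the total satellite mass is below a bound independent of the mass ratios. We prove that this statement holds for $N=5$, with positive definite constrained Hessian, and fails for every $N\ge6$. Existence fails from six satellites on. Uniqueness fails for every $N\ge15$, and the number of configurations with the same masses and order is unbounded as $N$ grows. The proofs rest on an order structure of the coorbital equations: whenever convex solutions exist, one of them has all its gaps minimal, and no other is a local minimum of the potential. An induction over collision clusters and an identity for signed areas pass from the limit to the full problem, uniformly in the mass ratios.
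\end{abstract}

\section{Introduction}\label{sec:intro}

When all masses but one tend to zero, the small bodies of a planar central configuration approach a circle about the large one. If their limiting angles are distinct, they solve the coorbital equations~\cite{CLN,Moeckel94,RS}. Convex uniqueness for three small satellites was obtained in~\cite[Theorem~2]{CCLM}, and Tomar~\cite{Tomar} has proved it for four arbitrary masses. For four satellites, Xiao~\cite[Theorem~1.1]{Xiao} proved existence, uniqueness and nondegeneracy under a smallness condition that does not involve the mass ratios. The results known to us for five satellites concern the limiting equations and assume symmetry or a restriction on the angles~\cite{DHW,DX}. Corbera, Llibre and Yuan~\cite{CLY} found several classes of convex configurations of five or more bodies in a different regime, with two masses small and the others equal.

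We determine all numbers of satellites for which the statement of~\cite{Xiao} is true. The case $N=2$ is Lagrange's, so let $N\ge3$ and
\begin{equation}\label{eq:masses}
 m_0=1,\qquad m_i=\eps\mu_i\quad(1\le i\le N),\qquad
 \M_N=\Bigl\{\mu\in\R_{>0}^N:\sum_i\mu_i=1\Bigr\}.
\end{equation}
Let $n(\eps,\mu)$ count the strictly convex central configurations with counterclockwise hull order $(0,1,\ldots,N)$, up to orientation-preserving similarity. Every other order reduces to this one by permuting the entries of $\mu$.

\begin{theorem}\label{thm:main}
Let $3\le N\le5$. There is $\delta_0>0$ such that $n(\eps,\mu)=1$ for all $\mu\in\M_N$ and $0<\eps<\delta_0$. The constrained Hessian of this configuration is positive definite on the $(2N-2)$-dimensional shape space.
\end{theorem}

\begin{theorem}\label{thm:sharp}
The range of $N$ in Theorem~\ref{thm:main} is optimal.
\begin{enumerate}
\item[(i)] For every $N\ge6$ there is a nonempty open set of $\mu\in\M_N$ for each of which $n(\eps,\mu)=0$ for all small $\eps>0$.
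\item[(ii)] For every $N\ge15$ there is $\mu\in\M_N$ with $n(\eps,\mu)\ge2$ for all small $\eps>0$.
\item[(iii)] For every $k$ and all sufficiently large $N$ there is $\mu\in\M_N$ with $n(\eps,\mu)\ge2^k$ for all small $\eps>0$.
\end{enumerate}
\end{theorem}

The constant $\delta_0$ is not explicit, and we do not decide whether $n(\eps,\mu)\le1$ for small $\eps$ when $6\le N\le14$. The form of uniqueness that survives for all $N$ in the coorbital limit is Theorem~\ref{thm:least}.

Section~\ref{sec:coorbital} shows that the lowest mode of the coorbital Hessian opens all gaps at once. A solution that is not a nondegenerate minimum can therefore be stretched to a semicircle while the force across every gap stays repulsive. Section~\ref{sec:five} excludes such semicircles for $N\le5$. Sections~\ref{sec:full}--\ref{sec:convexity} treat the full equations for arbitrary $N$. There we turn the pair and triple estimates of~\cite[Section~4]{Xiao}, which follow the cluster approach of~\cite{Moeckel}, into an induction, and we replace the regularized charts of~\cite{Xiao} by direct estimates. The theorems are proved in Sections~\ref{sec:global} and~\ref{sec:many}. The numerical input consists of values of elementary functions at stated points and one $7\times7$ linear system.

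\section{Convex coorbital configurations}\label{sec:coorbital}

We keep the kernels of~\cite{Xiao}. Let $h=\pi/3$ and, for $0<t<2\pi$,
\[
 w(t)=\frac1{2\sin(t/2)},\qquad v(t)=w(t)+1-\cos t,\qquad
 \omega=-w',\qquad f=-v'=\omega-\sin,\qquad \kappa=-f'.
\]
Set $f(-t)=-f(t)$ and $f(0)=0$. With $s=\sin(t/2)$,
\[
 \omega=\frac{\sin t}{8s^3},\qquad
 \kappa=\frac{2-s^2}{8s^3}+\cos t,\qquad
 \kappa'=-\frac{\cos(t/2)}{16s^4}\,(6-s^2+32s^5).
\]
Hence $f$ is strictly convex on $(0,\pi]$. It is positive and decreasing on $(0,h)$, negative on $(h,\pi)$, and zero at $h$ and $\pi$. Its minimum lies between $108^\circ$ and $110^\circ$, and the tangent at $108^\circ$ gives $f>-0.73$ on $(0,\pi]$.

Let $\D=\{0=\theta_1<\cdots<\theta_N<\pi\}$, and let $\D'$ be the larger set in which $\theta_N=\pi$ is allowed. Write $t_{ij}=\theta_j-\theta_i$. We call $d_k=t_{k,k+1}$ the gaps and $\theta_N$ the span. Put
\begin{equation}\label{eq:co}
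 V=\sum_{i<j}\mu_i\mu_jv(t_{ij}),\qquad
 E_i=\sum_j\mu_jf(t_{ij}),\qquad
 C_k=\sum_{i\le k<j}\mu_i\mu_jf(t_{ij}).
\end{equation}
Then $\partial_{\theta_i}V=\mu_iE_i$, $\sum_i\mu_iE_i=0$, and the cut sums satisfy $C_k=\sum_{i\le k}\mu_iE_i=-\partial V/\partial d_k$. A \emph{root} is a point of $\D$ with $E=0$, or equivalently with all $C_k=0$.

On $\R^N$ modulo constants, consider the Hessian of $V$ and the inner product
\[
 H(u,z)=\sum_{i<j}\mu_i\mu_j\kappa(t_{ij})(u_j-u_i)(z_j-z_i),\qquad
 \ip uz=\sum_{i<j}\mu_i\mu_j(u_j-u_i)(z_j-z_i).
\]
Let $\lambda(\theta)=\min H(u,u)/\ip uu$. Denote by $\chi_k$ the indicator vector of $\{k+1,\ldots,N\}$; taking $z=\chi_k$ restricts both sums to $i\le k<j$.

The next lemma is a weighted form of the monotonicity of Fiedler vectors used in seriation~\cite{ABH}.

\begin{lemma}\label{lem:perron}
For every $\theta\in\D$ there is $z$ with $0=z_1<\cdots<z_N$ and $H(z,\cdot)=\lambda(\theta)\ip z\cdot$.
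\end{lemma}
\begin{proof}
The matrix $L=D_\theta E$ acts by $(Lu)_i=\sum_{j\ne i}\mu_j\kappa(|t_{ij}|)(u_i-u_j)$, and $H(u,z)=\ip{Lu}z$. In the basis $\chi_1,\ldots,\chi_{N-1}$ its $(k,l)$ entry is $(L\chi_l)_{k+1}-(L\chi_l)_k$. This equals
\[
 \sum_{j>l}\mu_j[\kappa(t_{kj})-\kappa(t_{k+1,j})]\quad(l>k),\qquad
 \sum_{j\le l}\mu_j[\kappa(t_{j,k+1})-\kappa(t_{jk})]\quad(l<k).
\]
Both sums are negative, since $\kappa$ decreases. Apply the Perron--Frobenius theorem to $cI-L$ with $c$ large.
\end{proof}

\begin{theorem}\label{thm:least}
Let $N\ge3$, and suppose that $\mu\in\M_N$ has a root. Then there is a root $\theta^*$ each of whose gaps is at most the corresponding gap of every root, and $\lambda(\theta^*)\ge0$. If $\theta$ is a different root, then $\lambda(\theta)<0<\lambda(\theta^*)$.
\end{theorem}
\begin{proof}
We use the supersolution method for monotone equations; cf.~\cite{Amann}. If $D_j$ is the angular distance from $\theta_j$ to $[\theta_k,\theta_{k+1}]$, then
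\[
 G_k:=E_k-E_{k+1}=(\mu_k+\mu_{k+1})f(d_k)+\sum_{j\ne k,k+1}\mu_j[f(D_j+d_k)-f(D_j)].
\]
By convexity, $G_k$ is nondecreasing in each $d_l$ with $l\ne k$. The set $\mathcal A=\{\theta\in\D:G\le0\}$, which contains all roots, is therefore closed under componentwise minima of gap vectors. On $\mathcal A$ the $E_i$ are nondecreasing with weighted mean zero. Thus $C_k\le0$ and $\mu_k\mu_{k+1}f(d_k)\le1$, so the gaps are bounded below. The span attains its minimum on $\mathcal A$ at some $\theta^*$, which must be the least element of $\mathcal A$.

If $G_k(\theta^*)<0$, we could decrease $d_k$ within $\mathcal A$. Hence $G(\theta^*)=0$, and $\theta^*$ is a root. With $z$ from Lemma~\ref{lem:perron},
\[
 G_k(\theta^*-sz)=s\lambda(\theta^*)(z_{k+1}-z_k)+o(s),
\]
so minimality also gives $\lambda(\theta^*)\ge0$.

For another root $\theta$, the vector $u=\theta-\theta^*$ is nondecreasing and $u_N>u_1$. Every cut contains the pair $(1,N)$, so $s\mapsto C_k(\theta^*+su)$ is strictly convex on $[0,1]$. It vanishes at both ends, whence
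\[
 H_{\theta^*}(u,\chi_k)>0>H_\theta(u,\chi_k)\qquad(1\le k<N).
\]
Both $u$ and $z$ are nonzero nonnegative combinations of the $\chi_k$. Therefore $H_\theta(u,u)<0$ and $\lambda(\theta^*)\ip uz=H_{\theta^*}(u,z)>0$. Finally $\ip uz>0$.
\end{proof}

\section{The span of five satellites}\label{sec:five}

Write $F=-f$, which is positive and concave on $(h,\pi)$. For $0\le u<1$ put $\phi(u)=f(h-hu)/u$, with $\phi(0)=3\pi/4$.

\begin{lemma}\label{lem:kernel}
The function $\log\phi$ is convex. If $u,u'>0$ have mean $q\le1/3$, then
\begin{equation}\label{eq:mean}
 (uu')^{2/3}\phi(u)\phi(u')\le q^{4/3}\phi(q)^2,\qquad
 f(h-hu)f(h-hu')\le f(h-hq)^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:product}
 F(h+hu)F(2h-hu)\ge1.6\,u(1-u)\qquad(0\le u\le1).
\end{equation}
\end{lemma}
\begin{proof}
Let $t=h-hu$, $r=2\sin(t/2)\le1$ and $s=\pi u/2$. Since $\cos(3t/2)=(1-r^2)\cos(t/2)$,
\[
 f(t)=r^{-2}e^{\ell(r)}\sin s,\qquad \ell(r)=\log\frac{1+r+r^2}{1+r}.
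\]
Consequently
\[
 \frac{d^2\log\phi}{dt^2}
 =\frac94\Bigl(\frac1{s^2}-\frac1{\sin^2s}\Bigr)+\frac2{r^2}
 +\Bigl(1-\frac{r^2}4\Bigr)\ell''-\frac r4\ell',
 \qquad
 \ell''=\frac{1-2r-2r^2}{(1+r+r^2)^2}+\frac1{(1+r)^2}.
\]
The first term lies in $[-1.35,-0.75]$. Also $0\le\ell'\le1$ and $-1/3\le\ell''\le2$, with $\ell''\le4/9$ for $r\ge1/2$. The second derivative is thus at least $2-1.35-1/3-1/4>0$. It is at most $(2+5/16)r^{-2}<8/(3t^2)$, because $t\le hr$. We obtain
\[
 0\le(\log\phi)''(u)\le\tfrac83(1-u)^{-2}.
\]
For $u,u'=q\pm\beta$ with $0\le\beta<q$, the logarithmic $\beta$-derivative of $(uu')^{2/3}\phi(u)\phi(u')$ is therefore at most
\[
 \frac{4\beta}3\Bigl(\frac4{(1-q)^2-\beta^2}-\frac1{q^2-\beta^2}\Bigr)\le0.
\]
This proves the first inequality in \eqref{eq:mean}, and $uu'\le q^2$ gives the second.

Now let $t=h+hu$ and $y=\sin t\in[\sqrt3/2,1]$. Expansion gives $F(t)F(\pi-t)=Y(y)$, where
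\[
 Y=y^2+\frac1{8y}-\Bigl(\frac1y-\frac12\Bigr)\sqrt{1+y},\qquad
 Y'=2y+\frac1{y^2}\Bigl[\frac{4+2y+y^2}{4\sqrt{1+y}}-\frac18\Bigr].
\]
The square bracket increases with $y$ and exceeds $1.06$ at $\sqrt3/2$. By the arithmetic--geometric mean inequality, $Y'\ge3(1.06)^{1/3}>3.058$. Log-concavity of $\sin x/x$ yields
\[
 y-\frac{\sqrt3}2=2\sin\frac{hu}2\sin\frac{h(1-u)}2
 \ge\frac{h^2u(1-u)}2\cdot\frac{\sin(h/2)}{h/2}=\frac\pi6u(1-u).
\]
Since $Y(\sqrt3/2)=0$ and $3.058\,\pi/6>1.6$, this proves \eqref{eq:product}.
\end{proof}

\begin{lemma}\label{lem:system}
Let $a,b,c,d\in(0,h]$ have sum $\pi$, with $a+b>h$ and $c+d>h$. The only nonnegative solution of
\begin{align}
 xf(a)&\ge yF(a+b)+zF(\pi-d),& zf(d)&\ge yF(c+d)+xF(\pi-a),\label{eq:outer}\\
 yf(b)&\ge zF(b+c),& yf(c)&\ge xF(b+c)\label{eq:inner}
\end{align}
is $x=y=z=0$.
\end{lemma}
\begin{proof}
For a nonzero solution, \eqref{eq:outer} forces $x,z>0$ and $a,d<h$. Then $b+c>h$, and \eqref{eq:inner} forces $y>0$ and $b,c<h$. Normalize $y=1$. The numbers $a'=1-a/h,\ldots,d'=1-d/h$ are positive with sum one. Put $q=(b'+c')/2$. We first show that
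\begin{equation}\label{eq:box}
 a',d'\le7/12,\qquad q\le1/3.
\end{equation}
The system implies
\[
 f(b)f(d)\ge F(b+c)F(c+d),\qquad f(a)f(d)\ge F(\pi-a)F(\pi-d).
\]
If $a'>7/12$, then $b+c$ and $c+d$ lie in $[95^\circ,120^\circ]$, where $F>0.68$. But \eqref{eq:mean} gives $f(b)f(d)\le f(47.5^\circ)^2<0.68^2$. The case $d'>7/12$ is symmetric. If $q>1/3$, then $a'+d'<1/3$, so $\pi-a$ and $\pi-d$ lie in $[120^\circ,140^\circ]$, where $F>0.54$. But $f(a)f(d)\le f(50^\circ)^2<0.51^2$. This proves \eqref{eq:box}.

Apply $(P+Q)^3\ge\frac{27}4P^2Q$ to both right sides of \eqref{eq:outer}, multiply, and eliminate $xz$ by \eqref{eq:inner}. The result is
\[
 \frac{f(a)^3f(d)^3}{F(\pi-a)F(\pi-d)}\cdot\frac{f(b)^2f(c)^2}{F(b+c)^4}
 \ge\Bigl(\frac{27}4\Bigr)^2[F(a+b)F(c+d)]^2.
\]
By \eqref{eq:product} and the same elementary inequality,
\[
 F(a+b)F(c+d)\ge1.6(a'+b')(d'+c')\ge1.6\Bigl(\frac{27}4\Bigr)^{2/3}(a'd')^{2/3}(b'c')^{1/3}.
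\]
Define
\begin{align*}
 A(u)&=3\log\phi(u)-\log F(2h+hu)-13.4u,&\widetilde A(u)&=A(u)+\tfrac53\log u,\\
 B(u)&=2\log\phi(u)-2\log F(2h-2hu)-13.4u,&\widetilde B(u)&=B(u)+\tfrac43\log u.
\end{align*}
Combine the last two inequalities, apply \eqref{eq:mean} to $b',c'$, and take half the logarithm. As $(a'+d')/2+q=1/2$, we get
\begin{equation}\label{eq:final}
 \tfrac12\bigl[\widetilde A(a')+\widetilde A(d')\bigr]+\widetilde B(q)
 \ge\log1.6+\tfrac53\log\tfrac{27}4-6.7>-3.05.
\end{equation}

The functions $A$ and $B$ are convex. Replacing $\log u$ by its tangent $\log\tau+u/\tau-1$ thus gives convex majorants of $\widetilde A$ and $\widetilde B$, which need only be evaluated at the ends of an interval. Table~\ref{tab:bounds} shows that $\widetilde A<-1.38$ on $(0,7/12]$ and $\widetilde B<-1.68$ on $(0,1/3]$. By \eqref{eq:box}, the left side of \eqref{eq:final} is below $-3.06$, a contradiction.
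\end{proof}

\begin{table}[htbp]
\centering
\caption{Upper bounds at the two endpoints of each interval.}\label{tab:bounds}
\begin{tabular}{cccrrrr}
\hline
Function&Interval&$\tau$&\multicolumn{2}{c}{Values of $A$ or $B$}&\multicolumn{2}{c}{Majorant}\\\hline
$A$&$[0,1/6]$&$1/6$&$2.929$&$1.529$&$-1.723$&$-1.457$\\
$A$&$[1/6,1/4]$&$2/9$&$1.529$&$0.911$&$-1.394$&$-1.387$\\
$A$&$[1/4,5/12]$&$2/7$&$0.911$&$-0.072$&$-1.385$&$-1.396$\\
$A$&$[5/12,7/12]$&$7/12$&$-0.072$&$-0.496$&$-1.446$&$-1.394$\\
$B$&$[0,1/12]$&$1/12$&$2.430$&$1.474$&$-2.216$&$-1.839$\\
$B$&$[1/12,1/6]$&$2/15$&$1.474$&$0.657$&$-1.712$&$-1.696$\\
$B$&$[1/6,1/3]$&$2/9$&$0.657$&$-0.343$&$-1.681$&$-1.681$\\\hline
\end{tabular}
\end{table}

To leave room for the full equations, put $f_\eta=f+\eta\omega$. Call $(\mu,\theta)\in\M_N\times\D'$ \emph{$\eta$-repulsive} if
\[
 \sum_{i\le k<j}\mu_i\mu_jf_\eta(t_{ij})\ge0\qquad(1\le k<N).
\]
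Since $\omega\ge0$ on $(0,\pi]$, the condition weakens as $\eta$ increases.

\begin{lemma}\label{lem:span}
For $3\le N\le5$ there is $\eta>0$ such that every $\eta$-repulsive configuration has span less than $\pi-\eta$.
\end{lemma}
\begin{proof}
Otherwise take a sequence with $\eta\to0$, $\theta_N\to\pi$ and convergent gaps. We have $f_\eta(\pi)=0$, and $f_\eta<0$ on an interval $(h+o(1),\pi)$. Each limiting gap is therefore at most $h$, which excludes $N=3$. If $N=4$, all gaps tend to $h$. The first cut then gives $\mu_3=o(\mu_2)$, and the last gives $\mu_2=o(\mu_3)$, which is impossible.

Let $N=5$. Call the gaps $a,b,c,d$, and let $(x,y,z)$ be $(\mu_2,\mu_3,\mu_4)$ rescaled to sum one. Pairs separated by at least three gaps have $f_\eta\le0$. Dropping the terms with label $5$ from the first two cuts gives
\begin{gather}
 xf_\eta(a)+yf_\eta(a+b)+zf_\eta(a+b+c)\ge0,\label{eq:cut1}\\
 \mu_1[yf_\eta(a+b)+zf_\eta(a+b+c)]+\mu_2[yf_\eta(b)+zf_\eta(b+c)]\ge0.\label{eq:cut2}
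\end{gather}
The other two cuts give the mirror images of these inequalities.

Suppose $a+b\to h$, so that $c,d\to h$. The mirror image of \eqref{eq:cut1} gives $y=o(z)$ and $xf_\eta(b+c+d)=o(z)$. The first bracket in \eqref{eq:cut2} is then negative, and the second can be positive only if $b\to0$. In that case $a\to h$ and $x=o(z)$, contradicting \eqref{eq:cut1}.

Hence the limits satisfy $a+b>h$ and, by symmetry, $c+d>h$. In particular all four limiting gaps are positive. The first bracket in \eqref{eq:cut2} is negative, so the second is positive, and likewise in the mirror image. A limit point of $(x,y,z)$ now contradicts Lemma~\ref{lem:system}.
\end{proof}

\begin{proposition}\label{prop:gap}
For $3\le N\le5$ there are $\eta,\lambda_0>0$ such that every $\lambda_0$-repulsive configuration satisfies $\theta_N<\pi-\eta$ and $\lambda(\theta)>\lambda_0$. Each $\mu\in\M_N$ has exactly one root.
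\end{proposition}
\begin{proof}
Take $\eta$ from Lemma~\ref{lem:span}. We claim that, for some $\lambda_0\in(0,\eta]$,
\begin{equation}\label{eq:slack}
 [f(t')-f(t)+\kappa(t)(t'-t)]+\eta\omega(t')\ge\lambda_0\bigl(\omega(t)+t'-t\bigr)
\end{equation}
whenever $0<t\le\pi-\eta$ and $t\le t'\le\pi$. The square bracket vanishes at $t'=t$ and increases strictly with $t'$. The left side is therefore positive, and compactness handles $t$ bounded below. For small $t$, the left side is at least a constant times $t^{-2}$: use $\omega(t')$ if $t'\le2t$, and the bracket otherwise. Since $\omega(t)\sim t^{-2}$, the claim follows.

Let $(\mu,\theta)$ be $\lambda_0$-repulsive. Lemma~\ref{lem:span} bounds its span. Take $z$ from Lemma~\ref{lem:perron}, and choose $s>0$ so that $\theta'=\theta+sz$ has span $\pi$. Summing \eqref{eq:slack} over a cut gives
\[
 \sum_{i\le k<j}\mu_i\mu_jf_\eta(t'_{ij})\ge
 \sum_{i\le k<j}\mu_i\mu_jf_{\lambda_0}(t_{ij})+s\bigl(\lambda_0-\lambda(\theta)\bigr)\ip z{\chi_k}.
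\]
If $\lambda(\theta)\le\lambda_0$, then $\theta'$ is $\eta$-repulsive, contrary to Lemma~\ref{lem:span}.

The potential $V$ tends to infinity at collisions, so it has a minimum on $\D'$. Each gap can be decreased there, so all $C_k\ge0$. The minimizer thus has span less than $\pi$ and is a root. All roots have $\lambda>0$, and Theorem~\ref{thm:least} gives uniqueness.
\end{proof}

\section{Full equations and local continuation}\label{sec:full}

Put $e(t)=(\cos t,\sin t)$, $q_0=0$, $q_i=\rho_ie(\theta_i)$, $r_{ij}=|q_i-q_j|$ and $S_{ij}=r_{ij}^{-3}-1$. We fix the rotation by $\theta_1=0$, and the scale by making the multiplier equal to the total mass. The central configuration equations become
\begin{equation}\label{eq:cc}
 \sum_{0\le j\le N,\ j\ne i}m_jS_{ij}(q_j-q_i)=0\qquad(0\le i\le N).
\end{equation}
The equation with $i=0$ follows from the others, which read
\begin{equation}\label{eq:vector}
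 g(\rho_i)e(\theta_i)+\eps P_i=0,\qquad g(\rho)=\rho-\rho^{-2},\qquad
 P_i=\sum_{j\ne i}\mu_jS_{ij}(q_j-q_i).
\end{equation}
Sums involving $\mu_j$ run over satellites only. A \emph{convex solution} is a solution that is strictly convex in the order $(0,1,\ldots,N)$. This means that
\[
 [ijk]:=\det(q_j-q_i,q_k-q_i)>0\qquad(0\le i<j<k\le N);
\]
in particular $\theta\in\D$. The radial and angular residuals are
\[
 R_i=g(\rho_i)+\eps P_i\cdot e(\theta_i),\qquad
 T_i=\sum_{j\ne i}\mu_jS_{ij}\rho_i\rho_j\sin t_{ij},\qquad \sum_i\mu_iT_i=0.
\]
At a solution, $\sum_{i\le k}\mu_iT_i=0$ gives
\begin{equation}\label{eq:fullcut}
 \sum_{i\le k<j}\mu_i\mu_jS_{ij}\rho_i\rho_j\sin t_{ij}=0\qquad(1\le k<N).
\end{equation}

With $\psi(r)=r^{-1}+r^2/2$, let
\[
 \Phi=\sum_i\mu_i\psi(\rho_i)+\eps\sum_{i<j}\mu_i\mu_j\psi(r_{ij}).
\]
Then $\partial_{\rho_i}\Phi=\mu_iR_i$ and $\partial_{\theta_i}\Phi=\eps\mu_iT_i$. Also $\eps\Phi=U+\frac12(1+\eps)\mathcal I$, where $U$ is the Newtonian potential and $\mathcal I$ is the moment of inertia about the center of mass. On a level set of $\mathcal I$, the functions $\eps\Phi$ and $U$ differ by a constant. Thus the constrained Hessian is positive definite whenever $D^2\Phi$ is positive definite modulo rotation.

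\begin{lemma}\label{lem:local}
Fix $\mu$ and a compact set $\mathcal K\subset\D$. For $\theta$ near $\mathcal K$ and small $|\eps|$, the equations $R=0$ have a unique solution $\rho(\theta,\eps)$ near $(1,\ldots,1)$. The resulting configurations are strictly convex, the reduced residual $T(\theta,\eps)$ is smooth, and $T(\theta,0)=E(\theta)$.
\end{lemma}
\begin{proof}
Use the implicit function theorem with $g(1)=0$ and $g'(1)=3$. At $\eps=0$, all signed areas are bounded below on $\mathcal K$ by a positive constant.
\end{proof}

\section{Uniform geometry and collision clusters}\label{sec:clusters}

In this section and the next, $N\ge3$ is arbitrary.

\begin{proposition}\label{prop:uniform}
There are $C,\eps_0>0$, depending only on $N$, such that every convex solution with $\mu\in\M_N$ and $0<\eps<\eps_0$ satisfies
\begin{equation}\label{eq:uniform}
 \mu_j\le Cr_{ij}^3,\qquad|\rho_i-1|\le C\eps,\qquad|\rho_i-\rho_j|\le C\eps|t_{ij}|
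\end{equation}
for all distinct satellites $i,j$.
\end{proposition}

Consider any sequence of convex solutions with $\eps\to0$ and varying masses. We pass to subsequences freely, and constants in the next two lemmas may depend on the sequence. For a set $I$ of satellites put $\mu_I=\sum_{i\in I}\mu_i$. To \emph{average} an equation over $I$ is to sum it with weights $\mu_i/\mu_I$. This cancels the interactions within $I$, both in \eqref{eq:vector} and in $T_i=0$. The first lemma adapts part of~\cite[Proposition~4.1]{Xiao}.

\begin{lemma}\label{lem:limit}
Along a subsequence, $\mu\to\mu^0$, $\theta\to\theta^0$ and all $\rho_i\to1$. The limiting span is positive, the limiting gaps are at most $h$, and
\begin{equation}\label{eq:limit}
 \sum_j\mu_j^0f(\theta_j^0-\theta_i^0)=0\qquad(1\le i\le N).
\end{equation}
\end{lemma}
\begin{proof}
The projections of the bodies on a line have no gap longer than one. Indeed, all $S_{ij}$ across such a gap would be negative, contradicting the mass-weighted sum of \eqref{eq:cc} over one side. The positions are therefore bounded, and we may assume that they converge.

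If some satellites tend to the origin, let $i$ have the largest radius among them. The others in this group contribute nonpositively to $P_i\cdot e(\theta_i)$, and the remaining contributions are bounded. Then $R_i\to-\infty$, which is impossible. Now average over all satellites with a given limit. Equation~\eqref{eq:vector} gives $\rho_i\to1$, and the angular equations give \eqref{eq:limit}. A limiting gap above $h$ would make all terms of a sum \eqref{eq:fullcut} negative. A vanishing span would make them all positive.
\end{proof}

Assume also that all ratios of mutual distances converge in $[0,\infty]$. A \emph{cluster} is a set of at least two satellites whose diameter, divided by its distance from the remaining bodies, tends to zero. By Lemma~\ref{lem:limit}, its diameter tends to zero and it omits some satellite. If $r_{ij}\to0$, then $\{l:r_{il}=O(r_{ij})\}$ is a cluster with diameter comparable to $r_{ij}$.

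\begin{lemma}\label{lem:cluster}
A cluster $I$ of diameter $d$ satisfies $\mu_I=O(d^3)$ and $\rho_i-\rho_j=o(d)$ for $i,j\in I$.
\end{lemma}
\begin{proof}
We argue by downward induction, assuming the assertion for all clusters strictly containing $I$. Let $i\in I$, and let $j\notin I$ be a satellite. Either $r_{ij}$ stays bounded below, or the induction hypothesis gives
\begin{equation}\label{eq:near}
 \mu_j=O(r_{ij}^3),\qquad\rho_i-\rho_j=o(r_{ij}),\qquad|t_{ij}|\sim r_{ij}.
\end{equation}
In both cases $|t_{ij}|/d\to\infty$. Hence $I$ is a block $\{a,\ldots,b\}$ of consecutive labels, and
\[
 \sigma:=\sum_{j\notin I}\mu_jr_{aj}^{-3}=O(1).
\]
Put $W=t_{ab}$ and
\[
 J(\rho,\theta)=\sum_{j\notin I}\mu_j\rho_j\sin(\theta_j-\theta)\bigl(|\rho e(\theta)-q_j|^{-3}-1\bigr).
\]
On the smallest polar rectangle containing $I$, the first derivatives of $J$ are $O(\sigma)$. Subtract the equations $T_a/\rho_a=0$ and $T_b/\rho_b=0$. Since $t_{aj}+t_{jb}=W$ for $j\in I$, we obtain
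\begin{equation}\label{eq:torque}
 J(\rho_b,\theta_b)-J(\rho_a,\theta_a)\ge c\,\mu_IWd^{-3}>0,
\end{equation}
where $c$ denotes a positive constant.

We show that $d=O(W)$. Suppose instead that $W=o(d)$ along a subsequence, and let $a\le i<k\le b$. If $b<N$, the unit vector from $q_i$ to $q_{b+1}$ has tangential component at least $c$, by \eqref{eq:near} or the bound on the limiting gaps. The inequality $[i\,k\,(b+1)]>0$ then gives $\rho_k-\rho_i\ge-CW$. In the same way, $a>1$ gives $\rho_k-\rho_i\le CW$. These cannot both hold for all $i<k$. After a reflection we may thus assume $a=1$ and $b<N$, and then $\rho_b-\rho_a\sim d$.

Differentiation gives
\[
 J_\rho=-3\sum_{j\notin I}\mu_j\rho_j
 \frac{\sin(\theta_j-\theta)\,[\rho-\rho_j\cos(\theta_j-\theta)]}{|\rho e(\theta)-q_j|^5}
 =-\frac32\sum_{j\notin I}\frac{\mu_j}{r_{1j}^3}\sin\theta_j^0+o(\sigma),
\]
where \eqref{eq:near} handles the terms with $\theta_j^0=0$. We claim that $J_\rho\le-c\sigma$. This is clear if $\mu_j^0>0$ for some $\theta_j^0\in(0,\pi)$. Otherwise the limiting mass is $p$ at angle $0$ and $1-p$ at angle $\pi$. At the least positive limiting angle $x\le h$, equation \eqref{eq:limit} reads $pf(x)=(1-p)f(\pi-x)$, so $p=1$. By \eqref{eq:limit} and the gap bound, every positive limiting angle then equals $h$. The satellites with limiting angle zero form a cluster containing $I$, and its mass tends to one. By the induction hypothesis it must equal $I$. Thus $\theta_j^0=h$ for all $j\notin I$, and the claim follows in this case too.

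The left side of \eqref{eq:torque} is now at most $-c\sigma d+O(\sigma W)<0$. This contradiction proves $d=O(W)$. The left side of \eqref{eq:torque} is therefore $O(W)$, which gives $\mu_I=O(d^3)$.

Finally, divide $I$ into groups by the relation $r_{ij}=o(d)$, and average \eqref{eq:vector} over each group. The other groups contribute $O(\eps\mu_Id^{-2})=O(\eps d)$. The contribution of the satellites outside $I$ varies by $O(\eps\sigma d)$ across $I$. Subtracting two averages gives $g(\rho_i)e(\theta_i)-g(\rho_j)e(\theta_j)=o(d)$ for $i,j\in I$. Since $g(1)=0$ and $g'(1)=3$, we get $\rho_i-\rho_j=o(d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
A sequence with $\eps\to0$ and $\mu_j/r_{ij}^3\to\infty$ would contradict Lemma~\ref{lem:cluster}. This gives the first bound, and hence $|P_i|\le C$ and $|\rho_i-1|\le C\eps$.

The values of the map $x\mapsto(|x|^{-3}-1)x$ at $x$ and $x'$ differ by at most $C|x-x'|(1+|x|^{-3}+|x'|^{-3})$. Apply this to the terms of $P_i-P_j$ with labels other than $i,j$. The two remaining terms are $O((\mu_i+\mu_j)r_{ij}^{-2})$. The first bound therefore gives $|P_i-P_j|\le Cr_{ij}$. Subtracting the radial equations yields $|\rho_i-\rho_j|\le C\eps r_{ij}$, which implies the last bound for small $\eps$.
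\end{proof}

From now on, all constants in $O(\cdot)$ terms involving $\eps$ depend only on $N$. By \eqref{eq:uniform},
\begin{equation}\label{eq:chord}
 r_{ij}=2\sin(t_{ij}/2)\,(1+O(\eps))\qquad(1\le i<j\le N).
\end{equation}

\section{Signed areas and strict convexity}\label{sec:convexity}

Three satellites may be much closer to each other than $\eps$. Nevertheless, the circle through them has radius $1+O(\eps)$.

\begin{proposition}\label{prop:area}
For small $\eps$, every convex solution satisfies
\[
 [abc]=\tfrac12r_{ab}r_{bc}r_{ac}\,(1+O(\eps))\qquad(1\le a<b<c\le N).
\]
\end{proposition}
\begin{proof}
Put $\Delta=[abc]$ and $\Pi=r_{ab}r_{bc}r_{ac}$, and let $K$ be the maximum of $\Delta/\Pi$ over all triples of satellites. Take the determinant of equation \eqref{eq:cc} for $a$ with $q_c-q_b$. This gives $\sum_{j\ne a}m_jS_{aj}(\Delta-[jbc])=0$. Add the two cyclic permutations of this identity. By \eqref{eq:uniform}, $m_jS_{ij}=O(\eps)$ for every satellite $i$ and every $j\ne i$, including $j=0$. Using also $[jbc]+[jca]+[jab]=\Delta$, we find
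\begin{equation}\label{eq:Z}
 \sum_{j\ne a,b,c}m_jZ_j=O(\eps K\Pi),\qquad
 Z_j=(S_{aj}-S_{bj})[jbc]+(S_{cj}-S_{bj})[jab].
\end{equation}
We shall use the barycentric identity
\begin{equation}\label{eq:bary}
 [jbc](q_a-q_b)+[jab](q_c-q_b)=\Delta\,(q_j-q_b).
\end{equation}

Let $j$ be a satellite, let $s=\min(r_{aj},r_{bj},r_{cj})$, and let $D$ be the diameter of the triple. By \eqref{eq:chord}, $D=O(r_{ac})$. We claim that $Z_j=O(K\Pi s^{-3})$. If $s\le2D$, then
\[
 |S_{aj}-S_{bj}|\,\bigl|[jbc]\bigr|\le\frac{3r_{ab}}{s^3r_{bj}}\,Kr_{bj}r_{cj}r_{bc}=O(K\Pi s^{-3}),
\]
and the other term is symmetric. If $s>2D$, Taylor expansion at $q_b$ gives
\[
 S_{ij}-S_{bj}=\xi\cdot(q_i-q_b)+O(r_{ib}^2s^{-5})\quad(i=a,c),\qquad|\xi|=O(s^{-4}).
\]
By \eqref{eq:bary}, the linear terms contribute $O(\Delta s^{-3})$. The remainders contribute $O(K\Pi s^{-3})$, since $[jbc]=O(Kr_{bc}s^2)$ and $[jab]=O(Kr_{ab}s^2)$. This proves the claim. As $m_j=O(\eps s^3)$, equation \eqref{eq:Z} reduces to $Z_0=O(\eps K\Pi)$.

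For the primary, \eqref{eq:uniform} gives
\[
 S_{i0}-S_{b0}=-\tfrac32\rho_b^{-5}(\rho_i^2-\rho_b^2)+O(\eps^2r_{ib}^2),\qquad
 \rho_i^2-\rho_b^2=2q_b\cdot(q_i-q_b)+r_{ib}^2.
\]
Insert this in $Z_0$ and use \eqref{eq:bary} with $j=0$:
\[
 2\rho_b^2\Delta=r_{ab}^2[0bc]+r_{bc}^2[0ab]+O\bigl(\eps(1+K)\Pi\bigr).
\]
The two main terms on the right are positive, and their sum equals $\Pi$ for points on the unit circle. By \eqref{eq:chord}, their sum here is $\Pi(1+O(\eps))$. Hence $\Delta/\Pi=\frac12+O(\eps(1+K))$. Maximizing over triples gives $K\le1$ for small $\eps$, and the assertion follows.
\end{proof}

\section{The common threshold}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta,\lambda_0$ from Proposition~\ref{prop:gap}. For a convex solution with small $\eps$ and for $i<j$, \eqref{eq:uniform} and \eqref{eq:chord} give
\[
 S_{ij}\rho_i\rho_j\sin t_{ij}\le(1+C\eps)\omega(t_{ij})-(1-C\eps)\sin t_{ij}
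 \le(1-C\eps)f_{\lambda_0}(t_{ij}).
\]
By \eqref{eq:fullcut}, the pair $(\mu,\theta)$ is $\lambda_0$-repulsive. Therefore
\begin{equation}\label{eq:margin}
 \theta_N<\pi-\eta,\qquad\lambda(\theta)>\lambda_0.
\end{equation}

Let $y$ and $u$ be radial and angular variations. Subtract a rotation so that $\sum_i\mu_iu_i=0$. With $\norm u^2=\sum_i\mu_iu_i^2$, we then have $\ip uu=\norm u^2$. The second derivatives of $\psi(r_{ij})$ in $(\rho_i,\rho_j,t_{ij})$ are $O(t_{ij}^{-3})$, and the angular one is
\[
 -S_{ij}\rho_i\rho_j\cos t_{ij}+3\rho_i^2\rho_j^2r_{ij}^{-5}\sin^2t_{ij}
 =\kappa(t_{ij})+O(\eps t_{ij}^{-3}).
\]
By \eqref{eq:uniform}, $\mu_i\mu_jt_{ij}^{-3}\le C\min(\mu_i,\mu_j)$. Since $\psi''(1)=3$, it follows that
\[
 D^2\Phi[(y,u),(y,u)]\ge(3-C\eps)\norm y^2-C\eps\norm y\norm u+\eps(\lambda_0-C\eps)\norm u^2.
\]
Choose $\delta_0$, independently of $\mu$, so that for $0<\eps<\delta_0$ this form is positive definite, the preceding estimates hold, and the factor $1+O(\eps)$ in Proposition~\ref{prop:area} is at least $1/2$. This proves the assertion about the Hessian.

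Now fix $\mu$, and project the set of convex solutions $(\eps,q)$ to $\eps\in(0,\delta_0)$. The projection is a local homeomorphism, because the solutions are nondegenerate and strict convexity is an open condition. It is also proper. Indeed, \eqref{eq:uniform} and \eqref{eq:margin} keep the radii near one and $\theta$ in a fixed compact subset of $\D$, and Proposition~\ref{prop:area} bounds the remaining signed areas below. Hence $n(\eps,\mu)$ is finite and constant on $(0,\delta_0)$.

As $\eps\to0$, Lemma~\ref{lem:local} describes all convex solutions, and their angles can accumulate only at the unique root given by Proposition~\ref{prop:gap}. That root is nondegenerate. The implicit function theorem for $(T_2,\ldots,T_N)$ gives exactly one solution near it for small $\eps$, so the constant value is one.
\end{proof}

\section{More than five satellites}\label{sec:many}

In this section we do not normalize $\mu$, since a common factor can be absorbed in $\eps$.

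\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take a positive $\mu$ close to $(0,1,1,1,1,0,\ldots,0)$. Suppose that convex solutions exist for a sequence $\eps\to0$. Proposition~\ref{prop:uniform} and \eqref{eq:fullcut} give a limit in $\D'$ with all $C_k=0$. In each of the equations $C_1/\mu_1=0$, $C_2=0$, $C_3=0$, $C_4=0$ and $C_{N-1}/\mu_N=0$, keep one term and use $f>-0.73$ on the others. If $\mu$ is close enough to the stated vector, this yields
\[
 f(t_{12}),\ f(t_{34}),\ f(t_{5N})<2.2,\qquad f(t_{23}),\ f(t_{45})<1.47.
\]
Since $f(34^\circ)>2.23$ and $f(39^\circ)>1.48$, the span exceeds $3\cdot34^\circ+2\cdot39^\circ=180^\circ$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:fifteen}
For $N=15$ there are positive masses with two distinct nondegenerate roots.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:least}, it suffices to find one nondegenerate root with $\lambda<0$. We use angles centered at zero. Put $\alpha_j=j\cdot10.5^\circ$ for $1\le j\le6$, and $\alpha_7=90^\circ$. Place mass $x_0$ at $0$, masses $x_j$ at $\pm\alpha_j$ for $1\le j\le6$, and unit masses at $\pm\alpha_7$. By symmetry, $E=0$ reduces to
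\begin{equation}\label{eq:linear}
 x_0f(\alpha_i)+\sum_{j=1}^6x_j[f(\alpha_i-\alpha_j)+f(\alpha_i+\alpha_j)]
 =f(\alpha_7-\alpha_i)-f(\alpha_7+\alpha_i),\qquad1\le i\le7.
\end{equation}
Rounded to three decimals, the augmented matrix is
\[
 {\small\left(\begin{array}{rrrrrrr|r}
 29.552&7.043&-26.809&-5.895&-2.390&-1.258&-0.752&0.200\\
 7.043&32.295&1.148&-29.199&-7.154&-3.142&-1.728&0.434\\
 2.743&8.192&29.905&-0.110&-29.951&-7.623&-3.425&0.753\\
 1.148&3.096&6.933&29.153&-0.580&-30.234&-7.768&1.259\\
 0.353&1.038&2.344&6.464&28.870&-0.724&-30.268&2.202\\
 -0.110&-0.046&0.569&2.061&6.319&28.836&-0.666&4.399\\
 -0.646&-1.226&-1.016&-0.631&0.016&1.163&3.614&0
 \end{array}\right).}
\]
Elimination in the displayed order has pivots $29.6$, $30.6$, $30.5$, $30.2$, $29.8$, $29.4$, $2.0$, to one decimal. Substitution in the triangular factors shows that the inverse has maximum-row-sum norm below $1$. The vector
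\[
 \hat x=(0.15864,\ 0.14128,\ 0.15451,\ 0.13282,\ 0.14106,\ 0.11238,\ 0.10614)
\]
has residuals below $0.0008$ in the rounded system. Rounding changes these residuals by less than $0.001$, and changes the matrix by at most $0.0035$ in norm. Hence \eqref{eq:linear} is nonsingular, and its exact solution satisfies $|x_j-\hat x_j|<0.002$. In particular the masses are positive, and the total interior mass $M$ is less than $1.762$.

We test the Hessian on the dilation $u=\theta$. Since $\sum_{i<j}\mu_i\mu_jt_{ij}f(t_{ij})=\sum_kd_kC_k=0$,
\[
 H(\theta,\theta)=\sum_{i<j}\mu_i\mu_jQ(t_{ij}),\qquad Q(t)=t^2\kappa(t)-2tf(t).
\]
The two ends contribute $Q(\pi)=-7\pi^2/8<-8.63$. The pairs with exactly one end contribute
\begin{align*}
 &2x_0Q(90^\circ)+2\sum_{j=1}^6x_j[Q(90^\circ-\alpha_j)+Q(90^\circ+\alpha_j)]\\
 &\qquad\le2(3.34x_0+6.38x_1+5.47x_2+4.03x_3+2.12x_4-0.12x_5-2.56x_6)<5.75.
\end{align*}
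At the twelve interior separations $10.5^\circ,21^\circ,\ldots,126^\circ$ one has $Q(t)<3.5\sin^2t$. Moreover, with sums over interior bodies,
\[
 \sum_{i<j}\mu_i\mu_j\sin^2t_{ij}=\frac14\Bigl(M^2-\Bigl|\sum_i\mu_ie(2\theta_i)\Bigr|^2\Bigr)\le\frac{M^2}4.
\]
Interior pairs thus contribute less than $2.72$. Altogether $H(\theta,\theta)<-0.16$.

Next let $u$ vanish at both ends. As $\kappa(t)+\kappa(\pi-t)\ge w''(\pi/2)>1/2$, the pairs with an end contribute at least $\frac12\sum_i\mu_iu_i^2$ to $H(u,u)$. Among the interior separations, $\kappa$ is negative only at $115.5^\circ$ and $126^\circ$, where $\kappa>-0.38$. A body has at most two interior partners at these separations, each of mass below $0.12$. These pairs contribute at least $-0.19\sum_i\mu_iu_i^2$. Thus $H$ is positive definite on a hyperplane of $\R^{15}$ modulo constants, and it has a negative direction. It is therefore nondegenerate.

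Finally decrease $\alpha_7$ slightly. The solution of \eqref{eq:linear} varies continuously, so the masses stay positive and the signature of $H$ is unchanged. The span is now less than $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
We show by induction on $N\ge15$ that, for some positive masses, $(E_2,\ldots,E_N)$ has nonzero Brouwer degree on two disjoint open sets $\Omega\Subset\D$. Proposition~\ref{prop:fifteen} starts the induction.

Given such a set $\Omega$, insert a satellite of mass zero at an angle $x\in(\gamma,\theta_2-\gamma)$. The old equations are unchanged. For small $\gamma$, the new residual $\sum_j\mu_jf(\theta_j-x)$ is negative at the left endpoint and positive at the right, for all $\theta\in\overline\Omega$. Deforming it linearly to $x-\theta_2/2$ shows that the enlarged system has the same degree, up to sign. The degree persists when the new mass is small and positive. This completes the induction.

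By Lemma~\ref{lem:local}, $(T_2,\ldots,T_N)(\cdot,\eps)$ has the same degrees for small $\eps$. Its zeros in the two sets give distinct convex solutions.
\end{proof}

The last construction uses many light satellites. In the limit they act as a massless spring between two heavier ones.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
For $0=y_0<y_1<\cdots<y_k<\pi$, put $L_s=y_s-y_{s-1}$ and consider the triangular system
\begin{equation}\label{eq:triangular}
 f(y_s)+K_sL_s^{-2}=0\qquad(1\le s\le k).
\end{equation}
For fixed $y_{s-1}$, the function $(y-y_{s-1})^2F(y)$ is positive on $(\max(h,y_{s-1}),\pi)$ and vanishes at both ends. Choose $K_1,K_2,\ldots$ successively, taking $K_s$ to be a small positive regular value of the finitely many functions produced by the previous step. Then \eqref{eq:triangular} has at least $2^k$ nondegenerate solutions. For $\beta>0$ let
\[
 V_\infty(y)=\sum_{0\le i<j\le k}\beta^{i+j}v(y_j-y_i)+\sum_{s=1}^k\frac{\beta^sK_s}{L_s}.
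\]
As $\beta\to0$, the function $-\beta^{-s}\partial V_\infty/\partial L_s$ converges locally in $C^1$ to the left side of \eqref{eq:triangular}. Fix $\beta$ so small that $V_\infty$ has $2^k$ nondegenerate critical points. Choose disjoint closed balls about them. We take each ball $\mathcal B$ so small that $y\mapsto y-\Gamma\nabla V_\infty(y)$ maps $\mathcal B$ into its interior, where $\Gamma$ is the inverse Hessian at the center.

Place a satellite of mass $\beta^s$ at $y_s$ for $0\le s\le k$. In the $s$th gap place $n_s$ ordered light satellites of equal mass, with total mass $\nu_s$ given by $\nu_s^2\log n_s=\beta^sK_s$. Denote the light angles by $z$. We let $\min_sn_s\to\infty$; this allows every large value of $N=k+1+\sum_sn_s$. The total mass $M$ stays bounded and $\nu_s\to0$. Put
\[
 V_0(y,z)=\sum_{i<j}\mu_i\mu_jw(t_{ij}),\qquad
 \Xi=\{\xi:|\xi_i|\le(M+1)\mu_i\text{ for each light satellite }i\}.
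\]
The function $V_0$ has positive definite Hessian and tends to infinity at collisions. For $\xi\in\Xi$, the function $V_0(y,z)+\xi\cdot z$ thus has a unique minimizer $z(y,\xi)$, which is smooth in $(y,\xi)$. The minimum value is convex in $y$, with gradient $\partial_yV_0$. We claim that it converges, uniformly in $\xi$, to
\begin{equation}\label{eq:spring}
 \sum_{0\le i<j\le k}\beta^{i+j}w(y_j-y_i)+\sum_s\beta^sK_s/L_s.
\end{equation}

The term $\xi\cdot z$ tends to zero uniformly. For $n$ ordered points in a gap of length $L$, we have $\sum_i(z_{i+l}-z_i)\le lL$. Since $w(t)\ge1/t$, the Cauchy--Schwarz inequality gives
\[
 \sum_{i<j}w(z_j-z_i)\ge\sum_{l=1}^{n-1}\frac{(n-l)^2}{lL}=\frac{n^2\log n}L+O(n^2).
\]
This proves the lower bound in \eqref{eq:spring}. For the upper bound, space the light satellites equally in $[y_{s-1}+\gamma,y_s-\gamma]$. As $w(t)=1/t+O(1)$, their mutual energy tends to $\beta^sK_s/(L_s-2\gamma)$. Their other interactions are $O(\nu_s/\gamma)$. Letting $\gamma\to0$ afterwards proves the claim.

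If differentiable convex functions converge pointwise on an open convex set to a differentiable function, their gradients converge locally uniformly~\cite[Theorem~25.7]{Rockafellar}. Apply this along arbitrary choices of $\xi$. The terms of $\partial_y(V-V_0)$ involving light satellites tend to zero. Hence
\[
 \partial_yV(y,z(y,\xi))\to\nabla V_\infty(y)\quad\text{uniformly on }\mathcal B\times\Xi.
\]

Fix large $n_s$. The configurations $\theta=(y,z(y,\xi))$ form a compact subset of $\D$, on which Lemma~\ref{lem:local} gives $\mu_iT_i(\theta,\eps)\to\partial_{\theta_i}V$ uniformly as $\eps\to0$. Let $\mathcal T_y$ and $\mathcal T_z$ collect the quantities $\mu_iT_i$ for the bodies at $y_1,\ldots,y_k$ and for the light bodies. Since $|\partial_{z_i}(V-V_0)|\le M\mu_i$, the continuous map
\[
 (y,\xi)\longmapsto\bigl(y-\Gamma\mathcal T_y,\ \mathcal T_z-\partial_zV_0\bigr)
\]
sends $\mathcal B\times\Xi$ into itself for all small $\eps$. Brouwer's theorem gives a fixed point. There $\mathcal T_y=0$ and $\mathcal T_z=\partial_zV_0+\xi=0$, and the equation at $y_0$ follows from $\sum_i\mu_iT_i=0$. Each of the $2^k$ balls thus gives a different convex solution for the same masses and order.
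\end{proof}

\begin{thebibliography}{99}
\bibitem{Amann} H.~Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, \emph{SIAM Rev.} 18 (1976), 620--709.
\bibitem{ABH} J.~E.~Atkins, E.~G.~Boman and B.~Hendrickson, A spectral algorithm for seriation and the consecutive ones problem, \emph{SIAM J. Comput.} 28 (1998), 297--310.
\bibitem{CLN} J.~Casasayas, J.~Llibre and A.~Nunes, Central configurations of the planar $1+n$ body problem, \emph{Celestial Mech. Dynam. Astronom.} 60 (1994), 273--288.
\bibitem{CCLM} M.~Corbera, J.~M.~Cors, J.~Llibre and R.~Moeckel, Bifurcation of relative equilibria of the $(1+3)$-body problem, \emph{SIAM J. Math. Anal.} 47 (2015), 1377--1404.
\bibitem{CLY} M.~Corbera, J.~Llibre and P.~Yuan, On the convex central configurations of the symmetric $(\ell+2)$-body problem, \emph{Regul. Chaotic Dyn.} 25 (2020), 250--272.
\bibitem{DHW} Y.~Deng, M.~Hampton and Z.~Wang, Symmetry and asymmetry in the $1+N$ coorbital problem, \emph{SIAM J. Appl. Dyn. Syst.} 21 (2022), 2080--2095.
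\bibitem{DX} Y.~Deng and J.~Xu, The symmetry and linear stability of convex $1+5$ coorbital central configurations with homogeneous potential, arXiv:2608.19958 (2026).
\bibitem{Moeckel94} R.~Moeckel, Linear stability of relative equilibria with a dominant mass, \emph{J. Dynam. Differential Equations} 6 (1994), 37--51.
\bibitem{Moeckel} R.~Moeckel, Relative equilibria with clusters of small masses, \emph{J. Dynam. Differential Equations} 9 (1997), 507--533.
\bibitem{RS} S.~Renner and B.~Sicardy, Stationary configurations for co-orbital satellites with small arbitrary masses, \emph{Celestial Mech. Dynam. Astronom.} 88 (2004), 397--414.
\bibitem{Rockafellar} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Tomar} T.~S.~Tomar, Uniqueness of four-body convex central configurations for all masses, arXiv:2609.35632 (2026).
\bibitem{Xiao} K.~Xiao, Uniqueness of convex central configurations in the planar $(1+4)$-body problem, arXiv:2610.04563 (2026).
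\end{thebibliography}

\end{document}
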